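\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\s}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\1}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Kb}{\overline K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathfrak E}
\renewcommand{\Vec}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Forg}{Forg}

\newtheorem{theorem}{Theorem}[section]
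\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introReal}{Theorem \ref{thm:real}}
\newtheorem*{introHasse}{Theorem \ref{thm:hasse}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\title[The Witt group over non-algebraically closed fields]{The Witt Group of Braided Fusion Categories:\\ The Non-Algebraically Closed Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Witt group of nondegenerate braided fusion categories over every field $K$ of characteristic zero in terms of the Witt group of $\Kb$. It is the direct sum of $H^4(K;\Gm)$ and the group of all Galois invariant Witt classes over $\Kb$. This decides which braided categories are Drinfeld centers over $K$.

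Over the real numbers, the cohomological summand is read off from a Gauss sum over the real and quaternionic simple objects. For unitary categories this is the time-reversal anomaly indicator of Wang and Levin. Over number fields we obtain a Hasse principle.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic zero, two theorems describe fusion categories up to Morita equivalence. Etingof, Nikshych, and Ostrik showed that the Drinfeld center determines the Morita class \cite{ENO11}. Davydov, M\"uger, Nikshych, and Ostrik showed that a nondegenerate braided fusion category is a Drinfeld center exactly when its class in the Witt group $\W$ vanishes \cite{DMNO}.

Etingof and Gelaki began the systematic study of forms of fusion categories over other fields \cite{EG}. Plavnik, Sanford, and Sconce later classified the non-split Tambara-Yamagami categories over $\bb R$, in order to learn how extension theory has to change in this setting \cite{PSS}. Their examples show two new phenomena. Simple objects can be quaternionic, and the endomorphisms of the unit can form a larger field on which the other objects act by Galois automorphisms. Both phenomena are essential below.

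Sanford and Snyder then found that the first of the two theorems fails over a general field $K$, because of the group $H^3(K;\Gm)$ \cite{SS}. Towards the second, D\'ecoppet and Sanford embedded $H^4(K;\Gm)$ in the Witt group $\W(K)$ and asked for the precise relation between these groups \cite{DS}. They explained how a conjectural descent statement would control $\W(K)$ by a spectral sequence; compare \cite[\S V.C]{JF}. Even granting that statement, two problems would remain. A Galois invariant class over $\Kb$ could have an obstruction in $H^5(K;\Gm)$ to being defined over $K$, and there would be a group extension to determine.

This article gives a complete answer.

\begin{introMain}
Let $K$ be a field of characteristic zero. There is an isomorphism, natural in $K$,
\[\W(K)\;\cong\;H^4(K;\Gm)\;\oplus\;\W(\Kb)^{\Gal(\Kb/K)},\]
whose second component is base change. A nondegenerate braided fusion category over $K$ is the Drinfeld center of a fusion category over $K$ if and only if both components of its class vanish.
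\end{introMain}

\begin{remark}
In particular, every Witt class is defined over its field of moduli. This is false for the categories themselves, and a representative over the field of moduli can be far from obvious. Example \ref{ex:five} is a pointed class that is defined over $\bb R$, although none of its real representatives is even integral.
\end{remark}

The splitting comes from an explicit invariant over $\bb R$. Let $\s B$ be a nondegenerate braided fusion category over $\bb R$, and let $a$ be a simple object of $\s B_{\bb C}$. Put $\varepsilon(a)=1$, $0$, or $-1$ according to whether $a$ comes from a real, complex, or quaternionic simple object of $\s B$. When $\varepsilon(a)\neq0$, the Drinfeld isomorphism $u_a:a\to a^{**}$ has nonzero real trace, and we put $\nu(a)=\varepsilon(a)\,\mathrm{sign}\tr(u_a)$. Otherwise we put $\nu(a)=0$.

\begin{introReal}
Let $\s B$ be a nondegenerate braided fusion category over $\bb R$. There is a sign $\eta(\s B)=\pm1$ such that
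\[\sum_{a}\nu(a)\FPdim(a)\;=\;\eta(\s B)\sqrt{\FPdim(\s B_{\bb C})}\,.\]
This sign depends only on the Witt class. Together with base change it gives an isomorphism $\W(\bb R)\cong\W(\bb C)^{\Gal(\bb C/\bb R)}\times\{\pm1\}$.
\end{introReal}

\begin{remark}
A real form is the categorical version of a time-reversal symmetry \cite{WS}. For unitary categories, $\eta$ is the indicator $\eta_2$ of Wang and Levin, who conjectured that it is a sign and that the value $-1$ signals an anomaly \cite{WL}. The indicator has been derived from topological field theory as a partition function on $\bb{RP}^4$ \cite{BBCJW}; see also \cite{TY,LT,OT}. Our proof is algebraic and needs neither unitarity nor a pivotal structure. It also shows that $\eta$ is the only obstruction to a real form of a center being a center.
\end{remark}

For number fields the two theorems combine into an analogue of the Hasse-Minkowski theorem.

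\begin{introHasse}
Let $K$ be a number field with $r$ real places. Base change and the signs $\eta$ at the real places give an isomorphism
\[\W(K)\;\cong\;\W(\Qb)^{\Gal(\Qb/K)}\times\{\pm1\}^r.\]
In particular, a nondegenerate braided fusion category is a Drinfeld center over $K$ if and only if it is one over every completion of $K$.
\end{introHasse}

The closest result over an algebraically closed field $k$ is the decomposition $\W(\Rep G)\cong\W(k)\oplus H^4(G;k^\times)$ of Johnson-Freyd, Ostrik, and Yu \cite{JFOY}. There the group acts trivially on $k$, and every class in $\W(k)$ has an evident lift. In our setting the existence of lifts is one of the main points. Our basic tool is the extension theory of \cite{ENO10}; see \cite{SanBP} for related work over general fields. We also use the classical device of killing cohomology classes with a free presentation \cite{EM}, which is known in physics as symmetry extension \cite{WWW}.

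Section \ref{sec:prelim} fixes conventions and states the results that we quote. Sections \ref{sec:kernel} and \ref{sec:image} determine the kernel and the image of $\W(K)\to\W(\Kb)$. Section \ref{sec:real} evaluates the real Gauss sum by computing the signature of one Hermitian form in two ways. Section \ref{sec:class} assembles the classification and gives examples.

\section{Preliminaries}\label{sec:prelim}

All fields have characteristic zero. We fix a field $K$ and write $\Gamma=\Gal(\Kb/K)$. Our general reference is \cite{EGNO}, and the foundations over non-algebraically closed fields are in \cite{San24,SS}.

\subsection{Fusion categories and the Witt group}
A \emph{multifusion category} over $K$ is a finite semisimple $K$-linear rigid monoidal category. It is \emph{fusion} if its unit is simple. The base change $\s C_L$ to an extension field $L$ is the idempotent completion of $\s C\otimes_KL$. Base change commutes with centers and with relative tensor products, and it detects equivalences.

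We call $\s C$ \emph{central} if the unit of $\Z(\s C)$ has endomorphism algebra $K$. Equivalently, $\s C_{\Kb}$ is indecomposable. A central multifusion category is Morita equivalent to a central fusion category, namely to any of its diagonal components.

\begin{example}
The complex Galois Tambara-Yamagami category $\s C_{\overline{\bb C}}(A,\chi)$ of \cite[Theorem 7.1]{PSS} is a central fusion category over $\bb R$, although $\End(\1)\cong\bb C$. Its complexification is multifusion, with two summands in the unit. Categories of this kind are allowed throughout.
\end{example}

A braided fusion category $\s B$ over $K$ is \emph{nondegenerate} if $\s B_{\Kb}$ is a nondegenerate braided fusion category. Then $\Z(\s B)\simeq\s B\boxtimes\s B^{\rev}$. The center of a central multifusion category is nondegenerate.

\begin{definition}
Nondegenerate categories $\s B$ and $\s B'$ over $K$ are \emph{Witt equivalent} if $\s B\boxtimes\Z(\s C)\simeq\s B'\boxtimes\Z(\s C')$ for some central multifusion categories $\s C,\s C'$ over $K$. The classes form an abelian group $\W(K)$ under $\boxtimes$.
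\end{definition}

The group $\Gamma$ acts on $\W(\Kb)$ by twisting scalars, and base change maps $\W(K)$ to the invariant subgroup.

\begin{theorem}[{\cite[Propositions 5.4 and 5.8, Theorem 5.13]{DMNO}}]\label{thm:DMNO}
Over an algebraically closed field the following hold.
\begin{enumerate}[label=(\roman*)]
\item Passing to local modules over a connected \'etale algebra preserves the Witt class.
\item The Witt class of $\s B$ is zero if and only if $\s B$ is the center of a fusion category.
\item Every class has a completely anisotropic representative, unique up to braided equivalence.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:moduli}
The map $\W(\Qb)\to\W(\Kb)$ is bijective, and
\[\W(\Kb)^\Gamma=\bigcup_{K_0}\W(\Qb)^{\Gal(\Qb/K_0)},\]
where $K_0$ runs over the number fields contained in $K$.
\end{lemma}

\begin{proof}
By Ocneanu rigidity, fusion categories and their braidings are defined over number fields \cite[Theorem 2.31, Remark 2.33]{ENO05}. This gives surjectivity. Suppose that $\s B$ is defined over $\Qb$ and $\s B_{\Kb}\simeq\Z(\s C)$. Then $\s C$ is defined over $\Qb$. The equivalence solves a finite system of polynomial equations over $\Qb$, so there is also one over $\Qb$. This gives injectivity. Finally, the stabilizer of a class in $\Gal(\Qb/\bb Q)$ is open, hence equals $\Gal(\Qb/K_0)$ for a number field $K_0$. The class is fixed by $\Gamma$ exactly when $K_0\subset K$.
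\end{proof}

\subsection{Descent}
Let $L/K$ be a finite Galois extension with group $\Delta$. A \emph{semilinear action} of $\Delta$ on a braided multifusion category $\s X$ over $L$ is an action by braided autoequivalences in which $\sigma$ acts $\sigma$-semilinearly. The equivariantization $\s X^\Delta$ is then a $K$-form of $\s X$, and every $K$-form arises in this way \cite[\S3]{EG}. We write ${}^\sigma\s X$ for $\s X$ with its scalars twisted by $\sigma$.

\begin{note}[Enlarging $L$]\label{note:enlarge}
The categories, functors, and transformations that we use over $\Kb$ are described by finitely many structure constants. Any finite collection of them is therefore defined over a finite Galois extension $L'\supset L$ of $K$. When we replace $L$ by $L'$, a datum attached to $\sigma'\in\Gal(L'/K)$ is the base change of the one attached to $\sigma'|_L$. This makes sense because $({}^{\sigma'|_L}\s X)_{L'}={}^{\sigma'}(\s X_{L'})$. All identities already arranged are preserved.
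\end{note}

\subsection{Invertible bimodules}
An invertible $\s C$-$\s C'$-bimodule category $\s M$ induces a braided equivalence $\Phi(\s M):\Z(\s C')\to\Z(\s C)$. It is determined by isomorphisms of bimodule functors $\Phi(\s M)(z)\triangleright-\cong-\triangleleft z$. The construction works over any field, and it turns relative tensor products into compositions.

\begin{theorem}[{\cite[Theorem 1.1]{ENO10}}]\label{thm:ENO}
Let $\s C$ and $\s C'$ be indecomposable multifusion categories over an algebraically closed field. Every braided equivalence $\Z(\s C')\to\Z(\s C)$ is isomorphic to some $\Phi(\s M)$. Moreover, $\Phi$ is a bijection from isomorphism classes of bimodule equivalences $\s M\to\s M'$ to monoidal isomorphisms $\Phi(\s M)\to\Phi(\s M')$.
\end{theorem}

The cited statement concerns fusion categories. The multifusion case follows by Morita equivalence.

\subsection{Galois cohomology}
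We write $H^n(K;\Gm)=H^n(\Gamma;\Kb^\times)$, and $\mu_\infty$ for the group of roots of unity.

\begin{lemma}\label{lem:coh}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $n\geq2$ we have $H^n(K;\Gm)=H^n(\Gamma;\mu_\infty)$.
\item If $K$ is a number field and $n\geq3$, then restriction is an isomorphism
\[H^n(K;\Gm)\cong\bigoplus_{v\text{ real}}H^n(K_v;\Gm).\]
Each summand is $\bb Z/2\bb Z$ for even $n$ and zero for odd $n$.
\item Let $H$ be a finite group, $M$ a finite $H$-module, and $n\geq2$. Every class in $H^n(H;M)$ vanishes on some finite group that surjects onto $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\Kb^\times/\mu_\infty$ is uniquely divisible. Part (ii) follows from (i) and the Poitou-Tate theorem for the modules $\mu_m$ \cite[8.6.10]{NSW}. For (iii), let a free profinite group $F$ surject onto $H$. Then $H^n(F;M)=0$, and this is the colimit of the cohomology groups of the finite quotients of $F$.
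\end{proof}

\section{Analysis of the Kernel}\label{sec:kernel}

Suppose that $\s B$ is defined over $K$ and becomes a center $\Z(\s C)$ over $L$. We will try to extend $\s C$ by $\Gal(L/K)$, in the way that $\s C_{\overline{\bb C}}(A,\chi)$ extends $\Vec_A$. Only the pentagon axiom can fail.

\subsection{Pre-extensions}
Let $L/K$ be finite Galois with group $\Delta$, and let $\s C$ be a central multifusion category over $L$. Regard $\s C$ as a category over $K$; this does not change its center. If $\s M$ is an invertible $K$-linear $\s C$-bimodule category, then $\Phi(\s M)$ acts on $\End_{\Z(\s C)}(\1)=L$ by some $\sigma\in\Delta$. We call $\sigma$ the \emph{degree} of $\s M$. A bimodule of degree $\sigma$ is the same as an $L$-linear invertible $\s C$-${}^\sigma\s C$-bimodule, so Theorem \ref{thm:ENO} applies to it after base change.

\begin{definition}
A \emph{pre-extension} $\E$ of $\s C$ consists of the following data for all $\sigma,\tau,\rho\in\Delta$, normalized as usual when an index is $1$:
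\begin{enumerate}[label=(\roman*)]
\item invertible bimodule categories $\s M_\sigma$ of degree $\sigma$;
\item bimodule equivalences $m_{\sigma,\tau}:\s M_\sigma\boxtimes_{\s C}\s M_\tau\to\s M_{\sigma\tau}$;
\item isomorphisms of bimodule functors
\[\alpha_{\sigma,\tau,\rho}:m_{\sigma\tau,\rho}(m_{\sigma,\tau}\boxtimes\id)\to m_{\sigma,\tau\rho}(\id\boxtimes m_{\tau,\rho}).\]
\end{enumerate}
\end{definition}

The automorphisms of an equivalence of invertible bimodules form the group $L^\times$, which we let act from the left. The two sides of each pentagon therefore differ by a scalar. These scalars define the \emph{defect} $\omega_\E:\Delta^4\to L^\times$.

The defect is a $4$-cocycle for the Galois action on $L^\times$, and rescaling $\alpha$ by a $3$-cochain changes it by the coboundary of that cochain. These are general facts about maps from a group to a $2$-categorical group \cite[\S8]{ENO10}, \cite[\S2]{DN}. We apply them to the $2$-categorical group of invertible $K$-linear $\s C$-bimodules, in which a bimodule acts on $L^\times$ through its degree.

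The functors $\Phi(\s M_\sigma)$ and the isomorphisms $\Phi(m_{\sigma,\tau})$ form a semilinear action of $\Delta$ on $\Z(\s C)$. Its coherence follows from the existence of the $\alpha_{\sigma,\tau,\rho}$. We obtain a nondegenerate category over $K$,
\[\Z(\E):=\Z(\s C)^\Delta.\]

We will use three operations on pre-extensions.
\begin{enumerate}[label=(\alph*)]
\item \emph{Inflation.} Enlarging $L$ as in Note \ref{note:enlarge} preserves $\Z(\E)$ and inflates $\omega_\E$. Similarly, given any extension $K'/K$, we can base change to $LK'$ and restrict to $\Gal(LK'/K')\subset\Delta$. This replaces $\Z(\E)$ by $\Z(\E)_{K'}$ and restricts $\omega_\E$.
\item \emph{Conjugation.} If $\s P$ is an $L$-linear invertible $\s C'$-$\s C$-bimodule, then the categories $\s P\boxtimes_{\s C}\s M_\sigma\boxtimes_{\s C}\s P^{-1}$ form a pre-extension of $\s C'$. It has the same defect, and its action is transported along $\Phi(\s P)$.
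\item \emph{Product.} The categories $\s M_\sigma\boxtimes_L\s M'_\sigma$ form a pre-extension of $\s C\boxtimes_L\s C'$. It has defect $\omega_\E\omega_{\E'}$ and gives the category $\Z(\E)\boxtimes\Z(\E')$.
\end{enumerate}

\subsection{The obstruction class}

\begin{lemma}\label{lem:exist}
Let $\s B$ be nondegenerate over $K$, with $[\s B_{\Kb}]=0$. Then $\s B\simeq\Z(\E)$ for a pre-extension $\E$ of a fusion category.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:DMNO}, there are $L$ and a fusion category $\s C$ over $L$ with $\s B_L\simeq\Z(\s C)$. The $K$-form $\s B$ gives a semilinear action $\sigma\mapsto T_\sigma$ on $\Z(\s C)$. We apply Theorem \ref{thm:ENO} three times, enlarging $L$ each time. First we find bimodules $\s M_\sigma$ and isomorphisms $\Phi(\s M_\sigma)\cong T_\sigma$. Next we find equivalences $m_{\sigma,\tau}$ inducing the given isomorphisms $T_\sigma T_\tau\cong T_{\sigma\tau}$. Since the action is coherent, the two functors in part (iii) of the definition have the same image under $\Phi$. They are therefore isomorphic, and we choose $\alpha_{\sigma,\tau,\rho}$.
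\end{proof}

\begin{lemma}\label{lem:unique}
If $\Z(\E)\simeq\Z(\E')$, then $\omega_\E$ and $\omega_{\E'}$ have the same class in $H^4(K;\Gm)$.
\end{lemma}

\begin{proof}
Inflate to a common $L$. The hypothesis gives a $\Delta$-equivariant braided equivalence $\Z(\s C)\simeq\Z(\s C')$. After enlarging $L$, its underlying functor is $\Phi(\s P)$ for some $\s P$. Conjugating by $\s P$, we may assume that $\s C=\s C'$ and that there are isomorphisms $\Phi(\s M_\sigma)\cong\Phi(\s M'_\sigma)$ that intertwine the two actions.

After enlarging $L$ again, these isomorphisms come from equivalences $f_\sigma:\s M_\sigma\to\s M'_\sigma$. The intertwining property then gives isomorphisms $f_{\sigma\tau}m_{\sigma,\tau}\cong m'_{\sigma,\tau}(f_\sigma\boxtimes f_\tau)$. We use these to identify $(\s M,m)$ with $(\s M',m')$. Now $\alpha$ and $\alpha'$ differ by a $3$-cochain, so the defects are cohomologous.
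\end{proof}

Whenever $[\s B_{\Kb}]=0$, we can thus define
\[\omega(\s B):=[\omega_\E]\in H^4(K;\Gm),\qquad\text{where }\s B\simeq\Z(\E).\]
By (a) and (c), this class is natural in $K$ and additive under $\boxtimes$.

\begin{lemma}\label{lem:vanish}
If $\s B$ is the center of a central multifusion category over $K$, then $\omega(\s B)=0$. If $\omega(\s B)=0$, then $\s B$ is the center of a central fusion category over $K$.
\end{lemma}

\begin{proof}
For the first statement, take $L=K$ and $\Delta=1$.

For the second, choose $\E$ as in Lemma \ref{lem:exist}. After inflating and rescaling, we have $\omega_\E=1$. Then $\s D=\bigoplus_\sigma\s M_\sigma$ is a $K$-linear semisimple monoidal category with simple unit. It is rigid: $m_{\sigma,\sigma^{-1}}$ identifies $\s M_{\sigma^{-1}}$ with the opposite of $\s M_\sigma$, and this provides duals as in the proof of \cite[Theorem 7.7]{ENO10}.

We compute $\Z(\s D)$ following \cite[Theorem 3.5]{GNN}. A half-braiding on an object $z$ is natural with respect to endomorphisms of $\1$. Hence the left and right actions of $L$ on $z$ agree, and $z$ lies in $\s M_1=\s C$. Restricting the half-braiding to $\s C$ makes $z$ an object of $\Z(\s C)$. Its restriction to $\s M_\sigma$ is an isomorphism of bimodule functors $z\triangleright-\cong-\triangleleft z$, that is, an isomorphism $\Phi(\s M_\sigma)(z)\cong z$. The hexagon axiom for $\s M_\sigma\times\s M_\tau$ says that these isomorphisms form an equivariant structure. Thus $\Z(\s D)\simeq\Z(\s C)^\Delta\simeq\s B$, and in particular $\s D$ is central.
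\end{proof}

\begin{lemma}\label{lem:realize}
Every element of $H^4(K;\Gm)$ is $\omega(\s B)$ for a $K$-form $\s B$ of some $\Z(\Vec_N^\psi)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coh}(i), the element is represented by a normalized cocycle $\beta$ on some $\Delta=\Gal(L/K)$ with values in $\mu_m\subset L^\times$. By Lemma \ref{lem:coh}(iii), there are a finite group $G$, a surjection $\pi:G\to\Delta$, and a normalized $3$-cochain $\psi$ with $d\psi=\pi^*\beta$. Let $N=\ker\pi$.

Consider $G$-graded $L$-vector spaces, with the tensor product in which a scalar that moves to the left across degree $g$ is acted on by $\pi(g)$. Use $\psi$ as the associator. The pentagon for $g_1,\dots,g_4$ fails by the scalar $\beta(\pi g_1,\dots,\pi g_4)^{\pm1}$, where the exponent depends only on conventions. In particular, it holds whenever some $g_i$ lies in $N$.

These valid pentagons say that the spaces supported on $N$ form a fusion category $\Vec_N^\psi$ over $L$, and that the spaces supported on the cosets $\pi^{-1}(\sigma)$ form a pre-extension of it. The defect is $\beta^{\pm1}$. Since $\beta$ was arbitrary, the lemma follows.
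\end{proof}

\begin{theorem}\label{thm:kernel}
The invariant $\omega$ is an isomorphism, natural in $K$,
\[\ker\big(\W(K)\to\W(\Kb)\big)\;\cong\;H^4(K;\Gm).\]
A nondegenerate category has class zero in $\W(K)$ if and only if it is the center of a fusion category over $K$.
\end{theorem}

\begin{proof}
The invariant is additive and vanishes on centers, so it is a homomorphism on the kernel. It is injective by Lemma \ref{lem:vanish} and surjective by Lemma \ref{lem:realize}. If $[\s B]=0$, then $\omega(\s B)$ is defined and is zero, so $\s B$ is a center by Lemma \ref{lem:vanish}.
\end{proof}

\section{Analysis of the Image}\label{sec:image}

Until Theorem \ref{thm:image}, let $K$ be a number field. Fix $x\in\W(\Kb)^\Gamma$, and let $\s B$ be its completely anisotropic representative. By Theorem \ref{thm:DMNO}(iii), all Galois conjugates of $\s B$ are equivalent to $\s B$. This does not imply that $\s B$ has a $K$-form. We will find an extension of $\Gamma$ by a finite group that does act on $\s B$, and then gauge the finite group in a way that is compatible with $\Gamma$.

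\subsection{Choosing a symmetry group}

\begin{lemma}\label{lem:action}
There are a finite Galois extension $L/K$ with group $\Delta$, an $L$-form $\s B_L$ of $\s B$, and a surjection of finite groups $G_0\to\Delta$, such that $G_0$ acts on $\s B_L$ with each element semilinear for its image in $\Delta$.
\end{lemma}

\begin{proof}
For large $L$ there are a form $\s B_L$ and, for each $\sigma\in\Delta$, a $\sigma$-semilinear braided autoequivalence of it. Let $H$ be the group generated by the isomorphism classes of these functors. Let $H^0\subset H$ consist of the $L$-linear classes that become trivial over $\Kb$.

The group of classes of braided autoequivalences of $\s B$ is finite \cite[Theorem 2.31]{ENO05}. Thus $H^0$ has finite index in $H$, and so it is finitely generated. It therefore becomes trivial over a finite Galois extension $L'$, with group $\Delta'$ over $K$. The group $H\times_\Delta\Delta'$ maps to the classes of semilinear autoequivalences of $\s B_{L'}$. The image is finite and surjects onto $\Delta'$.

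We may therefore assume that $H$ is finite. The obstruction to an action of $H$ is a class in $H^3$ with coefficients in the finite group of monoidal automorphisms of the identity functor. Lemma \ref{lem:coh}(iii) provides a group $G_0$ on which it vanishes.
\end{proof}

The profinite group $G=G_0\times_\Delta\Gamma$ now acts semilinearly on $\s B$, and $G\to\Gamma$ has finite kernel. Choose a free profinite group $F$ with a surjection $F\to G$, and put $R=\ker(F\to\Gamma)$. Let $U$ range over the closed normal subgroups of $F$ that are open in $R$ and contained in $\ker(F\to G)$. The groups $N_U=R/U$ are finite, and $R=\varprojlim N_U$.

\begin{lemma}\label{lem:colimit}
Every class in one of the groups
\[H^q(N_U;\Kb^\times)\quad(q=2,3,4),\qquad H^3\big(\Gamma;\Hom(N_U,\Kb^\times)\big)\]
becomes zero after shrinking $U$.
\end{lemma}

\begin{proof}
We may replace $\Kb^\times$ by $\mu_\infty$. The colimits over $U$ are then $H^q(R;\mu_\infty)$ and $H^3(\Gamma;\Hom(R,\mu_\infty))$. Both $F$ and its closed subgroup $R$ have cohomological dimension at most one. This disposes of the first three groups. It also shows that the Hochschild-Serre spectral sequence of $R\subset F$ has two rows, and it gives the exact sequence
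\[0=H^4(F;\mu_\infty)\to H^3\big(\Gamma;\Hom(R,\mu_\infty)\big)\to H^5(\Gamma;\mu_\infty).\]
The last group is zero by Lemma \ref{lem:coh}.
\end{proof}

\subsection{Minimal extensions}
The group $F/U$ acts on $\s B$ through $G$. Hence $\Gamma=(F/U)/N_U$ acts semilinearly on the equivariantization $\s B^{N_U}$ and on its symmetric center $\Rep(N_U)$. These actions come from a finite level, because some open normal subgroup of $F/U$ meets $N_U$ trivially and maps trivially to $G_0$. They define $K$-forms
\[\s S_U\subset\s A_U\qquad\text{of}\qquad\Rep(N_U)\subset\s B^{N_U}.\]
For $U'\subset U$ we have compatible inclusions $\s S_U\subset\s S_{U'}$ and $\s A_U\subset\s A_{U'}$.

For $K\subset L\subset\Kb$, a \emph{minimal extension} of $\s A_U$ over $L$ is a nondegenerate category $\s M$ over $L$ with a full braided embedding $\iota:(\s A_U)_L\to\s M$, such that the centralizer of $\s A_U$ over $\Kb$ is $\Rep(N_U)$. Minimal extensions form a $2$-groupoid $\mathbf X_U(L)$. A $1$-morphism is a braided equivalence $T$ with a monoidal isomorphism $T\iota\cong\iota'$, and a $2$-morphism is a compatible monoidal isomorphism. Since $\s A_U$ is defined over $K$, a Galois conjugate of a minimal extension is again a minimal extension.

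We need a way of shrinking $U$ that is defined over $K$. Let $Q\in\s S_U\boxtimes\s S_U$ be the \'etale algebra obtained by applying the right adjoint of $\otimes:\s S_U\boxtimes\s S_U\to\s S_U$ to $\1$. For $U'\subset U$, define $\mathbf X_U(L)\to\mathbf X_{U'}(L)$ by
\begin{equation}\label{eq:inflate}
\s M\;\longmapsto\;\big(\s M\boxtimes\Z(\s S_{U'})_L\big)_Q^{\mathrm{loc}}.
\end{equation}
This is a variant of the product of minimal extensions in \cite{LKW}. The target contains the base change of $(\s A_U\boxtimes\s S_{U'})_Q$, which the tensor product identifies with $\s A_{U'}$. The construction commutes with base change and with Galois conjugation, because $Q$ and $\Z(\s S_{U'})$ are defined over $K$. The next proof shows that the target is a minimal extension.

\begin{proposition}\label{prop:mext}
Write $N=N_U$.
\begin{enumerate}[label=(\roman*)]
\item The $2$-groupoid $\mathbf X_U(\Kb)$ is nonempty if and only if a certain class in $H^4(N;\Kb^\times)$ vanishes. Its equivalence classes then form a torsor over $H^3(N;\Kb^\times)$.
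\item The autoequivalences of an object, up to isomorphism, form the group $H^2(N;\Kb^\times)$.
\item The automorphisms of an identity functor are the double braidings with the invertible objects of $\Rep(N)$. They form the group $\Hom(N,\Kb^\times)$.
\item The functor \eqref{eq:inflate} acts on all of these data by inflation along $N_{U'}\to N_U$.
\item Every object of $\mathbf X_U(\Kb)$ has Witt class $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
De-equivariantization identifies $\mathbf X_U(\Kb)$ with the $2$-groupoid of faithfully graded braided $N$-crossed categories $\s B^\times=\bigoplus_{n\in N}\s B_n$ whose trivial component is $\s B$ with its given action \cite[Theorem 4.44, Proposition 4.56]{DGNO}. This is in turn the $2$-groupoid of lifts of the action to the Picard $2$-categorical group of $\s B$; see \cite[Theorem 7.12]{ENO10} and \cite[\S8]{DN}. Since $\s B$ is nondegenerate, the Picard $2$-categorical group truncates to the categorical group of braided autoequivalences, and its remaining homotopy group is $\Kb^\times$ \cite[\S5]{ENO10}. Obstruction theory gives (i) and (ii).

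The monoidal automorphisms of the identity of a nondegenerate category are the double braidings with its invertible objects. Such an automorphism is trivial on $\s B^N$ exactly when the object lies in the centralizer $\Rep(N)$. This gives (iii).

Put $N'=N_{U'}$. Over $\Kb$ we have $\s M\boxtimes\Z(\Rep N')=(\s B^\times\boxtimes\Vec_{N'})^{N\times N'}$. The algebra $Q$ consists of the functions on the cosets in $N\times N'$ of the graph of $N'\to N$. Its local modules are obtained by restricting the grading and the action to that graph. Hence \eqref{eq:inflate} pulls $\s B^\times$ back along $N'\to N$, which proves (iv).

Finally, $\s B$ is the category of local modules over the regular algebra of $\Rep(N)\subset\s M$. So (v) follows from Theorem \ref{thm:DMNO}(i).
\end{proof}

\subsection{Removing the obstructions}

\begin{proposition}\label{prop:descend}
The class $x$ contains the base change of a nondegenerate category over $K$.
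\end{proposition}

\begin{proof}
We will repeatedly shrink $U$ and enlarge $L$. Data already chosen are carried along by \eqref{eq:inflate} and Note \ref{note:enlarge}. Each step uses Lemma \ref{lem:colimit} and Proposition \ref{prop:mext} for finitely many classes.

\emph{Step 1.} Shrink $U$ until the obstruction in $H^4(N_U;\Kb^\times)$ vanishes. Choose a minimal extension $\s M$, and a finite Galois extension $L/K$ over which it is defined. Let $\Delta=\Gal(L/K)$.

\emph{Step 2.} Over $\Kb$, each conjugate ${}^\sigma\s M$ differs from $\s M$ by an element of $H^3(N_U;\Kb^\times)$. Shrink $U$ to kill these elements, and enlarge $L$. We obtain equivalences ${}^\sigma\s M\to\s M$ in $\mathbf X_U(L)$. We regard them as $\sigma$-semilinear autoequivalences $T_\sigma$ of $\s M$ that extend the Galois action on $(\s A_U)_L$.

\emph{Step 3.} Over $\Kb$, the $1$-morphisms $T_\sigma T_\tau$ and $T_{\sigma\tau}$ differ by an element of $H^2(N_U;\Kb^\times)$. Shrink $U$ to kill these elements, and enlarge $L$. We obtain $2$-morphisms $J_{\sigma,\tau}:T_\sigma T_\tau\to T_{\sigma\tau}$ in $\mathbf X_U(L)$.

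\emph{Step 4.} The two resulting isomorphisms $T_\sigma T_\tau T_\rho\to T_{\sigma\tau\rho}$ differ by an element of $\Hom(N_U,\Kb^\times)$, and these elements form a $3$-cocycle. Conjugation by $T_\sigma$ takes the double braiding with $z$ to the double braiding with $T_\sigma(z)$. The action on the coefficients is therefore the Galois action on the invertible objects of $(\s S_U)_{\Kb}$. This is the usual action on $\Hom(N_U,\Kb^\times)$, through $\Kb^\times$ and through conjugation in $F/U$, so Lemma \ref{lem:colimit} applies. After shrinking $U$ and enlarging $L$, the cocycle is the coboundary of a cochain defined over $L$. We correct $J$ by this cochain.

Now $(T,J)$ is a semilinear action of $\Delta$ on $\s M$. The category $\s M^\Delta$ is nondegenerate over $K$, and its base change has class $x$ by Proposition \ref{prop:mext}(v).
\end{proof}

\begin{theorem}\label{thm:image}
For every field $K$ of characteristic zero, the map $\W(K)\to\W(\Kb)^\Gamma$ is surjective.
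\end{theorem}

\begin{proof}
By Lemma \ref{lem:moduli}, an invariant class is already invariant over a number field $K_0\subset K$. Apply Proposition \ref{prop:descend} over $K_0$, and base change to $K$.
\end{proof}

The reduction to number fields is what removes the obstruction. The group $H^5(K;\Gm)$ itself need not vanish.

\section{Analysis of the Real Case}\label{sec:real}

Let $\s B$ be nondegenerate over $\bb R$, and write $a\mapsto\bar a$ for complex conjugation on $\s B_{\bb C}$. If $a$ is simple and $j:\bar a\to a$ is an isomorphism, then $j\bar j$ is a real scalar whose sign is $\varepsilon(a)$. If $a\not\cong\bar a$, then $\varepsilon(a)=0$.

Our conventions for duals are $\ev_X:X^*\otimes X\to\1$ and $\coev_X:\1\to X\otimes X^*$. The Drinfeld isomorphism is defined by
\begin{equation}\label{eq:drinfeld}
\ev_{a^*}(u_a\otimes\id)=\ev_a\,c_{a,a^*}.
\end{equation}
With $\nu(a)=\varepsilon(a)\,\mathrm{sign}\tr(u_a)$ as in the introduction, put
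\[\gamma(\s B)=\sum_a\nu(a)\FPdim(a).\]
Sums over objects always run over representatives of the simple objects. Our aim is to evaluate $\gamma$ on centers.

\subsection{Traces and averaging}
Let $\s C$ be an indecomposable multifusion category over $\bb C$. Write $\1=\bigoplus_{i=1}^n\1_i$ and $\s C_{ij}=\1_i\otimes\s C\otimes\1_j$. We suppress associators and write $XY$ for $X\otimes Y$.

For $\phi:X\to X^{**}$, let $\tr(\phi)$ be the sum of the coordinates of $\ev_{X^*}(\phi\otimes\id)\coev_X\in\End(\1)=\bb C^n$. We have $\tr(\phi f)=\tr(f^{**}\phi)$ whenever both sides are defined, and an isomorphism $Y\to Y^{**}$ with $Y$ simple has nonzero trace. There is thus a unique natural isomorphism $p_Y:Y\to Y^{**}$ with $\tr(p_Y)=1$ for all simple $Y$. It is not monoidal in general. For a simple object $V$, put
\begin{gather*}
q_V={}^*(p_{V^*}^{-1}):V\to V^{**},\\
s_V=(\id\otimes q_V^{-1})\coev_{V^*}:\1\to V^*V,\qquad t_V=\ev_{V^*}(q_V\otimes\id):VV^*\to\1.
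\end{gather*}
The maps $s_V$ and $t_V$ satisfy the zigzag identities. For $V\in\s C_{ij}$ we have
\begin{equation}\label{eq:loops}
\ev_V\,s_V=\id_{\1_j},\qquad t_V\,\coev_V=|V|^2\,\id_{\1_i},
\end{equation}
where $|V|^2$ is the squared norm. By \cite[Theorem 2.3, Proposition 2.17]{ENO05}, the number $\kappa=\sum_j\sum_{V\in\s C_{ij}}|V|^2$ equals $n\dim(\s C_{11})$ and is positive. For $\zeta:AV\to A'V$, define the partial trace
\[P_V(\zeta)=(\id_{A'}\otimes t_V)(\zeta\otimes\id_{V^*})(\id_A\otimes\coev_V).\]

Let $a,b\in\Z(\s C)$, with half-braidings $e_{a,V}:aV\to Va$ and $e_{b,V}:bV\to Vb$. For a morphism $\phi:a\to b$ in $\s C$, put
\[\xi^\phi_V=e_{b,V}^{-1}(\id_V\otimes\phi)e_{a,V}:aV\to bV,\qquad\Av(\phi)=\sum_VP_V(\xi_V^\phi).\]
The maps $\xi^\phi_V$ are natural in $V$, and $\phi$ lies in $\Z(\s C)$ exactly when $\xi_Y^\phi=\phi\otimes\id_Y$ for all $Y$. The following lemma is well known for spherical fusion categories \cite{Mu}. We include a proof because we have no pivotal structure.

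\begin{lemma}\label{lem:average}
The morphism $\Av(\phi)$ lies in $\Z(\s C)$, and $\Av(\id_a)=\kappa\,\id_a$.
\end{lemma}

\begin{proof}
The second statement follows from \eqref{eq:loops}. For the first, fix $Y$. The hexagon axiom gives $\xi_Y^{\Av(\phi)}=\sum_VP_V(\xi^\phi_{YV})$. For simple $V$ and $V'$, we pair $x:Y\to V'V^*$ with $y:V'V^*\to Y$ by the scalar
\[(x,y)=(\ev_{V'}\otimes\ev_V)(\id\otimes xy\otimes\id)(s_{V'}\otimes s_V).\]

Decompose $YV$ using projections $\pi_i:YV\to V'$ and inclusions $\iota_i:V'\to YV$. Put $x_i=(\pi_i\otimes\id)(\id\otimes\coev_V)$ and $y_i=(\id\otimes t_V)(\iota_i\otimes\id)$. The zigzag identities and \eqref{eq:loops} give $(x_i,y_l)=\delta_{il}$, so these are dual bases. By naturality of $\xi^\phi$,
\begin{equation}\label{eq:slide}
\sum_VP_V(\xi^\phi_{YV})=\sum_{V,V',i}(\id_b\otimes y_i)(\xi^\phi_{V'}\otimes\id_{V^*})(\id_a\otimes x_i).
\end{equation}

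Now decompose $V'^*Y$ using $\pi'_i:V'^*Y\to V^*$ and $\iota'_i:V^*\to V'^*Y$. Put $x_i'=(\id\otimes\pi_i')(\coev_{V'}\otimes\id)$ and $y_i'=(t_{V'}\otimes\id)(\id\otimes\iota_i')$. These are dual bases for the same pairing. Inserting this decomposition into $\Av(\phi)\otimes\id_Y=\sum_{V'}P_{V'}(\xi^\phi_{V'})\otimes\id_Y$ gives the right side of \eqref{eq:slide} with $x_i',y_i'$ in place of $x_i,y_i$. That expression does not depend on the choice of dual bases.
\end{proof}

\subsection{A bilinear form}
We use the rotation maps from the theory of Frobenius-Schur indicators \cite{NS}. For $x:A\to YW$, let $x^\flat:Y^*A\to W$ be its mate. For $y:A\to WY^{**}$, let $y^\sharp:AY^*\to W$ be its mate. Given $a\in\Z(\s C)$, define
\[r^a_{Y,W}:\Hom(a,YW)\to\Hom(a,WY^{**}),\qquad r^a_{Y,W}(x)^\sharp=x^\flat\,e_{a,Y^*}.\]
These maps are natural in $Y$ and $W$. The hexagon axiom gives $r^a_{W,Y^{**}}r^a_{Y,W}=r^a_{YW,\1}$, and \eqref{eq:drinfeld} gives $r^a_{a,\1}(\id)=u_a$. By naturality,
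\begin{equation}\label{eq:full}
r^a_{W,Y^{**}}\,r^a_{Y,W}(x)=x^{**}u_a.
\end{equation}

Fix $X\in\s C$, and write $E_{Y,W}=\Hom(X,YW)$. Let $\mathbf T$ be the space of families of linear maps $f_{Y,W}:E_{Y,W}\to E_{W,Y}$ that are natural in $Y$ and $W$. It has a decomposition into blocks and a symmetric bilinear form,
\[\mathbf T=\bigoplus_{Y,W}\Hom(E_{Y,W},E_{W,Y}),\qquad\beta(f,g)=\sum_{Y,W}\Tr(f_{W,Y}\,g_{Y,W}).\]
Here $\Tr$ is the ordinary trace of a linear map. For a simple $a\in\Z(\s C)$ and morphisms $h:X\to a$ and $h':a\to X$ in $\s C$, define $\Psi(h,h')\in\mathbf T$ by
\[\Psi(h,h')_{Y,W}(x)=(\id_W\otimes p_Y^{-1})\,r^a_{Y,W}(xh')\,h.\]
Put $H_a=\Hom_{\s C}(X,a)$. The pairing $\langle h,h'\rangle=\tr(u_ahh')$ is perfect, and so it identifies $H_a\otimes\Hom_{\s C}(a,X)$ with $\End(H_a)$.

\begin{proposition}\label{prop:plancherel}
The map $\Psi:\bigoplus_a\End(H_a)\to\mathbf T$ is an isomorphism, and
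\[\beta(\Psi f,\Psi g)=\sum_a\frac{\kappa}{\tr(u_a)}\Tr(f_ag_a).\]
\end{proposition}

\begin{proof}
Take $h,h'$ for a simple object $a$, and $l,l'$ for a simple object $b$. Put $\phi=lh':a\to b$. By naturality of $r^a$, the operator $\Psi(h,h')_{W,Y}\Psi(l,l')_{Y,W}$ sends $x\in E_{Y,W}$ to
\[(p_Y^{-1}\otimes p_W^{-1})\,r^a_{W,Y^{**}}(z\phi)\,h,\qquad\text{where }z=r^b_{Y,W}(xl').\]
The definition of $r$ and equation \eqref{eq:full} give
\[r^a_{W,Y^{**}}(z\phi)^\sharp=z^\flat(\id\otimes\phi)e_{a,W^*}=r^b_{W,Y^{**}}(z)^\sharp\,\xi^\phi_{W^*}=\big((xl')^{**}u_b\big)^\sharp\,\xi^\phi_{W^*}.\]
Write $W=V^*$, and replace $x$ by its mate $\hat x:XV\to Y$. Then $(x^{**})^\sharp=\hat x^{**}$, and the mate of $p_W^{-1}$ is $q_V$. Our operator becomes
\[\hat x\longmapsto p_Y^{-1}\,\hat x^{**}\,\zeta_V,\qquad\zeta_V=(l'^{**}u_b\otimes q_V)\,\xi_V^\phi\,(h\otimes\id_V):XV\to(XV)^{**}.\]

For any $\zeta:A\to A^{**}$, the traces of the operators $\hat x\mapsto p_Y^{-1}\hat x^{**}\zeta$ on $\Hom(A,Y)$ add up over $Y$ to $\tr(\zeta)$. Indeed, both quantities are additive over the diagonal blocks of $\zeta$, and both equal $1$ for $\zeta=p_Y$. Summing over $Y$ and then over $V$, we obtain
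\begin{equation}\label{eq:ortho}
\begin{split}
\beta\big(\Psi(h,h'),\Psi(l,l')\big)&=\sum_V\tr\big(l'^{**}u_b\,P_V(\xi^\phi_V)\,h\big)\\
&=\tr\big(u_b\Av(lh')\,hl'\big).
\end{split}
\end{equation}

By Lemma \ref{lem:average}, this is zero if $a\not\cong b$. If $a=b$, then $\Av(\phi)=\lambda(\phi)\id_a$ for a linear functional $\lambda$ on $\End_{\s C}(a)$ that does not depend on $X$. To find $\lambda$, apply \eqref{eq:ortho} with $X=a$, $l=\phi$, and $h=h'=l'=\id$. The symmetry of $\beta$ gives $\lambda(\phi)\tr(u_a)=\kappa\tr(u_a\phi)$. The trace $\tr(u_a)$ is $n$ times the trace of $u_a$ in $\Z(\s C)$, so it is nonzero. Therefore \eqref{eq:ortho} equals
\[\frac{\kappa}{\tr(u_a)}\,\langle l,h'\rangle\,\langle h,l'\rangle,\]
which is the stated formula.

The form on the source is nondegenerate, so $\Psi$ is injective. The right adjoint of the forgetful functor $\Forg:\Z(\s C)\to\s C$ sends $X$ to the end $\bigoplus_YYXY^*$; see \cite[\S9.2]{EGNO}. Using $Y^{**}\cong Y$ and Frobenius reciprocity, we find
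\begin{align*}
\sum_a(\dim H_a)^2&=\sum_Y\dim\Hom(XY,YX)\\
&=\sum_{Y,Z}\dim E_{Z,Y^*}\dim E_{Y^*,Z}=\dim\mathbf T.
\end{align*}
Hence $\Psi$ is bijective.
\end{proof}

\subsection{The signature}

\begin{proposition}\label{prop:signature}
Let $\s D$ be a central multifusion category over $\bb R$, and let $\s C=\s D_{\bb C}$. In the Grothendieck group of $\s C$ we have
\begin{equation}\label{eq:key}
\sum_{a\in\Z(\s C)}\nu(a)\,[\Forg(a)]\;=\;\sum_{Y\in\s C}[Y\otimes\bar Y].
\end{equation}
\end{proposition}

\begin{proof}
Both sides are invariant under conjugation, and every object $Z\oplus\bar Z$ comes from $\s D$. It is therefore enough to compare $\dim\Hom(X,-)$ on the two sides for $X\in\s D$. For such an $X$, conjugation acts on $\mathbf T$ and on $\bigoplus_aH_a\otimes\Hom_{\s C}(a,X)$. The map $\Psi$ commutes with conjugation, because $p$ and $r$ do. We compute the signature of the Hermitian form $\beta(\bar f,g)$ in two ways.

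First use Proposition \ref{prop:plancherel}. If $a\not\cong\bar a$, then the summands for $a$ and $\bar a$ form a hyperbolic space. Otherwise choose $j:\bar a\to a$, and let $J(h)=j\bar h$. This is an antilinear operator on $H_a$ whose square is a scalar of sign $\varepsilon(a)$. Conjugation acts on $\End(H_a)$ by $f\mapsto JfJ^{-1}$. With $d=\dim H_a$, the fixed algebra is $M_d(\bb R)$ if $\varepsilon(a)=1$ and $M_{d/2}(\bb H)$ if $\varepsilon(a)=-1$. The form $\Tr(fg)$ on this algebra has signature $d$ or $-d$, respectively. Since $\kappa>0$, the total signature is $\sum_a\nu(a)\dim\Hom(X,a)$.

Now use the blocks of $\mathbf T$. The Hermitian form pairs the block $(Y,W)$ with the block $(\bar W,\bar Y)$. Only the blocks $(Y,\bar Y)$ contribute to the signature. Choose a basis of $E_{Y,\bar Y}$, and give $E_{\bar Y,Y}$ the conjugate basis. The block becomes the space of $d\times d$ matrices, where $d=\dim E_{Y,\bar Y}$, and the form becomes $\sum_{i,j}\overline{f_{ij}}\,g_{ji}$. This form is positive on symmetric matrices and negative on antisymmetric ones, so its signature is $d$. The total signature is $\sum_Y\dim\Hom(X,Y\otimes\bar Y)$.
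\end{proof}

One example is needed to finish the analysis.

\begin{example}\label{ex:toric}
The toric code $\Z(\Vec_{\bb Z/2\bb Z})$ has simple objects $\1,e,m,f$, on which $\tr(u)$ takes the values $1,1,1,-1$. Start from its split real form. Multiply the coherence isomorphism of complex conjugation by the monoidal automorphism of the identity that is $-1$ on $e$ and $m$. In the resulting real form $\s T$, the objects $e$ and $m$ become quaternionic while $f$ stays real. Thus
\[\gamma(\s T)=1-1-1-1=-2.\]
Each quaternionic object generates a copy of the smallest quaternionic Tambara-Yamagami category $\s C_{\bb H}(\mathbf 1,1,\tfrac12)$ of \cite[Example 5.5]{PSS}.

This category is known in physics as the $eTmT$ state \cite{WL}, and it appears among the real forms discussed in \cite{San26}. An explicit representative of the nonzero class in $H^4(\bb R;\Gm)$ was first given by Sanford, as recorded in the introduction of \cite{DS}.
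\end{example}

\begin{theorem}\label{thm:real}
Let $\s B$ be a nondegenerate braided fusion category over $\bb R$. There is a sign $\eta(\s B)=\pm1$ such that
\[\sum_{a}\nu(a)\FPdim(a)\;=\;\eta(\s B)\sqrt{\FPdim(\s B_{\bb C})}\,.\]
This sign depends only on the Witt class. Together with base change it gives an isomorphism $\W(\bb R)\cong\W(\bb C)^{\Gal(\bb C/\bb R)}\times\{\pm1\}$.
\end{theorem}

\begin{proof}
The quantities $\varepsilon$, $\tr(u)$, and $\FPdim$ are multiplicative under $\boxtimes$. Hence so is $\gamma$.

It follows from \eqref{eq:drinfeld} that $(u_a^{-1})^*$ is the Drinfeld isomorphism $u^{\rev}_{a^*}$ of $a^*$ in $\s B^{\rev}$. Therefore $\tr(u_a)\tr(u^{\rev}_{a^*})=|a|^2>0$. Duality preserves $\varepsilon$ and $\FPdim$, so $\gamma(\s B^{\rev})=\gamma(\s B)$. Applying $\FPdim$ to \eqref{eq:key} with $\s D=\s B$, we get
\[\gamma(\s B)^2=\gamma(\Z(\s B))=\sum_Y\FPdim(Y)\FPdim(\bar Y)=\FPdim(\s B_{\bb C}).\]
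This defines the sign $\eta$, which is multiplicative.

Now let $\s D$ be any central multifusion category over $\bb R$, and let $\s C=\s D_{\bb C}$. Project \eqref{eq:key} to the fusion category $\s C_{11}$, and apply $\FPdim$. The functor $\Z(\s C)\to\s C_{11}$ is a tensor functor, so the left side gives $\gamma(\Z(\s D))$. The right side gives a positive number. Indeed, if $\1_j$ is the conjugate of $\1_1$, then $\s C_{1j}$ is nonzero, and $Y\otimes\bar Y$ is a nonzero object of $\s C_{11}$ for every simple $Y\in\s C_{1j}$. Thus $\eta(\Z(\s D))=1$, and $\eta$ is a homomorphism on $\W(\bb R)$.

By Theorem \ref{thm:kernel}, the kernel of $\W(\bb R)\to\W(\bb C)$ has order two. It contains $[\s T]$, and $\eta(\s T)=-1$. So $\eta$ is an isomorphism on the kernel. Theorem \ref{thm:image} completes the proof.
\end{proof}

\begin{remark}
Suppose that $\s B_{\bb C}$ is pseudo-unitary, with positive dimensions $d_a$ and twists $\theta_a$. If $a\cong\bar a$, then $\theta_a=\pm1$ and $\tr(u_a)=\theta_ad_a$. Hence
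\[\eta(\s B)=\Big(\sum_ad_a^2\Big)^{-1/2}\sum_a\varepsilon(a)\,\theta_a\,d_a,\]
which is the formula of \cite{WL}.
\end{remark}

\section{Classification}\label{sec:class}

For a real place $v$ of a number field $K$ and a class $x\in\W(K)$, write $\eta_v(x)=\eta(x_{K_v})$.

\begin{theorem}\label{thm:hasse}
Let $K$ be a number field with $r$ real places. Base change and the signs $\eta_v$ give an isomorphism
\[\W(K)\;\cong\;\W(\Qb)^{\Gal(\Qb/K)}\times\{\pm1\}^r.\]
In particular, a nondegenerate braided fusion category is a Drinfeld center over $K$ if and only if it is one over every completion of $K$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:kernel} and Lemma \ref{lem:coh}(ii), the kernel of $\W(K)\to\W(\Qb)$ maps isomorphically to the direct sum of the kernels of $\W(K_v)\to\W(\bb C)$ over the real places. By Theorem \ref{thm:real}, the signs $\eta_v$ identify this sum with $\{\pm1\}^r$. Theorem \ref{thm:image} now gives the isomorphism.

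If a category is a center over every completion, then all of its signs are $1$, and its class over $\Qb$ is zero by Lemma \ref{lem:moduli}. It is then a center over $K$ by Theorem \ref{thm:kernel}. The converse follows by base change.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic zero. There is an isomorphism, natural in $K$,
\[\W(K)\;\cong\;H^4(K;\Gm)\;\oplus\;\W(\Kb)^{\Gal(\Kb/K)},\]
whose second component is base change. A nondegenerate braided fusion category over $K$ is the Drinfeld center of a fusion category over $K$ if and only if both components of its class vanish.
\end{theorem}

\begin{proof}
Theorems \ref{thm:kernel} and \ref{thm:image} give a natural exact sequence
\[0\longrightarrow H^4(K;\Gm)\longrightarrow\W(K)\longrightarrow\W(\Kb)^\Gamma\longrightarrow0,\]
and they also give the last assertion. It remains to split the sequence.

Let $K_0$ be a number field. By Theorem \ref{thm:hasse}, each invariant class has a unique lift to $\W(K_0)$ whose signs are all $1$. This defines a homomorphism $\W(\Qb)^{\Gal(\Qb/K_0)}\to\W(K_0)$. These homomorphisms commute with extensions of number fields, because a real place restricts to a real place. By Lemma \ref{lem:moduli}, they assemble over the number fields $K_0\subset K$ into a section $\W(\Kb)^\Gamma\to\W(K)$. The same compatibility shows that the section is natural in $K$.
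\end{proof}

For instance, $H^4(K;\Gm)=0$ when $K$ is a $p$-adic field or a totally imaginary number field. Over such a field every form of a Drinfeld center is a Drinfeld center. Over $\bb R$ and over number fields we recover both of the theorems from the start of the introduction, with one explicit correction.

\begin{corollary}
Let $K$ be $\bb R$ or a number field. The Drinfeld center gives a bijection between
\begin{enumerate}[label=(\roman*)]
\item Morita classes of central fusion categories over $K$, and
\item equivalence classes of nondegenerate braided fusion categories over $K$ that are centers over $\Kb$ and have $\eta=1$ at every real place.
\end{enumerate}
\end{corollary}

\begin{proof}
The image is described by Theorems \ref{thm:kernel}, \ref{thm:real}, and \ref{thm:hasse}. Injectivity reflects the vanishing of $H^3(K;\Gm)$, as in \cite{SS}, and can be seen as follows.

Suppose that $\Z(\s D)\simeq\Z(\s D')$. Regard $\s D$ and $\s D'$ as pre-extensions with $\Delta=1$. By the proof of Lemma \ref{lem:unique}, after inflation and conjugation they differ only by multiplying $\alpha$ by a $3$-cochain. Both defects are trivial, so this cochain is a cocycle. After further inflation it is a coboundary, and then the two graded categories $\bigoplus_\sigma\s M_\sigma$ are equivalent.

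Inflation to $L$ replaces $\s D$ by its Deligne product with the category of $K$-linear $(L,L)$-bimodules, which is Morita trivial. Conjugation replaces a graded category by the bimodules over an algebra in its trivial component. Neither operation changes the Morita class.
\end{proof}

\begin{example}\label{ex:five}
Let $\s B$ be the pointed braided category over $\bb C$ given by $\bb Z/5\bb Z$ with the quadratic form $q(y)=e^{2\pi iy^2/5}$. Since $q(2y)=\overline{q(y)}$, its Witt class is fixed by complex conjugation. By Theorem \ref{thm:real}, exactly two real Witt classes lie above it.

No category $\s B'$ in either real class has an integral complexification. If one did, then $\FPdim(\s B'_{\bb C})=\gamma(\s B')^2$ would be a perfect square. On the other hand, $\s B'_{\bb C}\boxtimes\s B^{\rev}$ would be the center of an integral fusion category, so $5\FPdim(\s B'_{\bb C})$ would be a perfect square as well. The representatives constructed in Section \ref{sec:image} therefore have objects of irrational dimension.
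\end{example}

\begin{example}
Let $\s D=\s C_{\overline{\bb C}}(A,\chi)$, with non-invertible simple object $m$. Its center is a real form of $\Z(\Vec_A)$ in which conjugation exchanges $A$ and $\widehat A$ by means of $\chi$. The self-conjugate simple objects $a_g$ are indexed by $g\in A$. The object $a_g$ lies over $g$ and has twist $\chi(g,g)=\pm1$. Equation \eqref{eq:key} becomes the Tambara-Yamagami fusion rule,
\[\sum_{g\in A}\nu(a_g)\,[g]=[m\otimes m]=\sum_{g\in A}[g].\]
Hence $\nu(a_g)=1$ for all $g$, and $a_g$ is quaternionic exactly when $\chi(g,g)=-1$.
\end{example}

\begin{remark}
Theorem \ref{thm:main} reduces $\W(K)$ to the Galois module $\W(\Qb)$, but it does not describe that module. We have not used the embedding of \cite{DS}, and we have not compared it with the inverse of $\omega$. We also do not treat positive characteristic, or slightly degenerate categories and the fermionic indicator of \cite{WL}.
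\end{remark}

\end{document}
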